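# Eliminating fast variables from individual-based models to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confining an individual-based model to a slow manifold describes it, at best, to leading order in the system size $N$. Here each point of the manifold stands instead for a narrow probability distribution. With one slow variable, we prove that for every $k$ the solution of the master equation is then given by a single white-noise stochastic differential equation, with error $O(N^{-k})$ in total variation. The result applies near a curve of fixed points, or near a bifurcation with a simple zero eigenvalue. It holds after a transient of length $O(\log N)$, and for polynomially long times, until the reduced process leaves the region considered. With several slow variables a jump process achieves the same accuracy, under a geometric condition which always holds locally. We apply the result to the ecological model of Constable, McKane and Rogers.

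## 1. Introduction

A reduced model should be accurate, and it should be simple enough to solve. For deterministic systems these demands are compatible, since a better approximation to a slow manifold just gives a better differential equation on it. For stochastic systems they appear to conflict. Corrections beyond leading order bring memory or higher derivatives, and the reduced model stops being an ordinary stochastic differential equation (SDE). In this article we show that the conflict can be avoided for individual-based models (IBMs).

One line of earlier work keeps the reduced model simple. Constable, McKane and Rogers [1] approximate the IBM by an SDE, and condition the noise so that trajectories stay on the slow manifold. They obtain a lower-dimensional white-noise SDE which agrees well with their simulations, and they leave its range of validity open. Later work projects the noise instead [2]. The rigorous basis for projection is Katzenberger's limit theorem [3], made explicit by Parsons and Rogers [4]; see [5] for a recent treatment of general Markov processes. There are parallel results for the linear noise approximation [6, 7]. All of these concern the leading order.

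A second line pursues accuracy. Expansions of the evolution operator can be continued to any order [8], but they produce derivatives higher than the second, and by Pawula's theorem [9] such truncations do not generate a stochastic process. Stochastic normal forms involve convolutions of the noise [10], and Edgeworth corrections can be matched by surrogate systems with coloured noise [11]. A formal first-order Markovian correction has been found for manifolds created by fast noise [12]. Higher-order diffusion approximations are also known for the stationary distributions of one-dimensional chains [13].

Our approach attaches a distribution $\Lambda_z$ of width $N^{-1/2}$ to each point $z$ of the manifold, and asks that the master equation move mixtures of these distributions as a Markov process moves $z$. This is an intertwining in the sense of Rogers and Pitman [14]. Its closest relative for reaction systems is the Poisson representation [15], which fixes $\Lambda_z$ in advance, keeps every variable, and need not give a positive diffusion. Approximate intertwinings have also been used to coarse-grain Markov chains [16].

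The new observation is that the cumulants of $\Lambda_z$ along the manifold are free, and can absorb every term that would prevent the reduced equation from describing a stochastic process. We obtain an error smaller than any prescribed power of $1/N$. It is measured against the master equation itself, for the joint distribution of slow and fast variables.

The next section introduces the method through a solvable example and then states the general results. Section 3 applies them to the ecological model of [1]. The proofs are completed in the appendices.

## 2. Method

### 2.1. Motivation

Put $\varepsilon=1/N$, and let $x\in\varepsilon\mathbb Z^d$ be the vector of population densities. Reaction $j$, one of finitely many, changes $x$ by $\varepsilon\nu_j$ with $\nu_j\in\mathbb Z^d$, and occurs at rate $Nr_j(x;\varepsilon,\delta)$. The $r_j$ are polynomials, as in mass-action kinetics, and $\delta$ is a vector of small parameters. The master equation is $\dot u=uL$, where

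$$(uL)(x)=N\sum_j\big[r_j(x-\varepsilon\nu_j)u(x-\varepsilon\nu_j)-r_j(x)u(x)\big].\tag{1}$$

We write $X_t$ for the process, $P_t$ for its transition matrix, and $\|\cdot\|$ for the $\ell^1$ norm.

A curve $b(z)$ is invariant for a differential equation when the velocity at $b(z)$ has the form $f(z)b'(z)$. The analogous condition on a family of distributions is

$$\Lambda_zL=G\Lambda_z,\tag{2}$$

where $G$, acting on $z$, generates a Markov process $Z$. If $Z_0$ has law $\rho$ and $X_0$ has law $\rho\Lambda=\int\rho(dz)\Lambda_z$, then (2) says that $X_t$ has law $\mathbb E\Lambda_{Z_t}$.

Using the standard scaling of cumulants [17], write

$$\sum_x\Lambda_z(x)e^{Np\cdot x}=e^{NS(z,p)}.$$

Also write $\varepsilon G=K(z,\varepsilon\nabla_z)$, with symbol $K(z,s)=\sum_\beta K^\beta(z)s^\beta$. Then (2) becomes

$$\mathcal H[S]=\mathcal K[S],\tag{3}$$

where

$$\mathcal H[S]=\sum_j(e^{\nu_j\cdot p}-1)\,r_j(\nabla_pS+\varepsilon\nabla_p)\,1,\qquad \mathcal K[S]=\sum_\beta K^\beta(z)(\nabla_zS+\varepsilon\nabla_z)^\beta\,1 .$$

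For one slow variable we would like the reduced model to be the Itô equation

$$dZ=f(Z)\,dt+\sqrt{\varepsilon g(Z)}\,dW,\tag{4}$$

whose symbol is $K=fs+\frac12gs^2$.

### 2.2. Illustrative example

The obstacle to (4) is already present without fast variables. Let a population gain two individuals at rate $N$ and lose one at rate $2N$. Then

$$\mathcal H[S]=e^{2p}+2e^{-p}-3=3p^2+p^3+\cdots .$$

The usual diffusion approximation has $f=0$ and $g=6$. It discards the cubic term, and so misses the third cumulant $6\varepsilon^2t$ of $X_t$.

Keep this diffusion, and solve (3) for $S$. Let $\varsigma(p)=p+p^2/6+\cdots$ be the analytic square root of $(e^{2p}+2e^{-p}-3)/3$. For any constant $\sigma$,

$$S(z,p)=z\,\varsigma(p)+\tfrac12\sigma p^2$$

solves (3) exactly. The corresponding variance is $\varepsilon(\sigma+z/3)$, which is positive on a given bounded interval if $\sigma$ is large.

Because this variance changes with $z$, the mixture gains a third cumulant as $Z$ spreads. The gain is $3(\varepsilon/3)(6\varepsilon t)=6\varepsilon^2t$, as required. All the non-Gaussian features of the walk have been moved into the fixed family $\Lambda_z$.

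### 2.3. General formulation

The rates need have the stated form only in a bounded open set $\Omega$. Elsewhere the chain may be anything non-explosive. We assume that $r_j(x;0,0)\ge0$ on $\Omega$, and that the reactions for which it is bounded away from zero have jumps generating the group $\mathbb Z^d$. Define

$$A=\sum_j\nu_jr_j,\qquad B=\sum_j\nu_j\nu_j^Tr_j,$$

evaluated at $\varepsilon=\delta=0$ unless stated otherwise. Then $B$ is positive definite on $\Omega$.

Fix $\alpha\in(0,\frac14]$, as small as we please, and let $|\delta|\le N^{-\alpha}$. We treat two situations, each with a region $R$ for the slow variable and a set $U$ of initial states.

**(M) A manifold of fixed points.** A smooth embedding $\gamma$ of an open subset of $\mathbb R^m$ into $\Omega$ satisfies $A(\gamma(z))=0$. The Jacobian $J=A'(\gamma(z))$ has $d-m$ eigenvalues with negative real part. The region $R$ is a compact subset of the domain of $\gamma$, and is an interval if $m=1$. Solutions of $\dot x=A(x)$ starting at $x\in U$ stay in a fixed compact subset of $\Omega$, and converge exponentially and uniformly to $\gamma(\pi(x))$. The points $\pi(x)$ lie in a compact subset of the interior of $R$.

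**(P) A bifurcation point.** At $x^*\in\Omega$ we have $A(x^*)=0$. The matrix $J=A'(x^*)$ has a simple zero eigenvalue with eigenvector $v$, and its other eigenvalues have negative real part. We put $m=1$, $\gamma(z)=x^*+zv$, $\pi=0$ and

$$R=[-N^{-\alpha/2},N^{-\alpha/2}],\qquad U=\{|x-x^*|\le N^{-\alpha}\}.$$

In both cases let $\Gamma=\gamma'$, and define the $d\times m$ matrix $\ell$ by $J^T\ell=0$ and $\ell^T\Gamma=I$. Put $g_0=\ell^TB\ell$, with $B$ evaluated at $\gamma(z)$ in case (M) and at $x^*$ in case (P). Let $\tau$ be the time at which $Z$ leaves $R$.

**Theorem 1.** *Let $m=1$, in either case. For every $k$ there are constants $C,t_0$ such that the following exist for all large $N$ and all $|\delta|\le N^{-\alpha}$:*

- *functions $f$ and $g>0$ on $R$, polynomial in $(\varepsilon,\delta)$ and smooth in $z$ (polynomial in $z$ in case (P));*
- *probability distributions $\Lambda_z$ on $\varepsilon\mathbb Z^d$, supported within $N^{-1/2}\log N$ of points $b(z)=\gamma(z)+O(N^{-\alpha})$;*
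- *probability densities $\rho_x$, supported within $CN^{-\alpha}$ of $\pi(x)$.*

*If $X_0=x\in U$, and $Z$ solves (4) with law $\rho_x$ at time $t_0$, then for all $t\ge C\log N$*

$$\big\|\,\mathbb P(X_t=\cdot)-\mathbb E[\Lambda_{Z_t};\tau>t]\,\big\|\le C(1+t)N^{-k}+\mathbb P(\tau\le t).\tag{5}$$

*If instead $Z_0$ has any law $\rho$ on $R$ and $X_0$ has law $\rho\Lambda$, then (5) holds for all $t\ge0$.*

The last term in (5) is exactly the mass missing from the mixture, so it cannot be reduced.

For $m\ge2$ the same construction cannot always give an SDE, as Appendix C shows. It can, however, give another density-dependent jump process. Put

$$K^\circ=\tfrac12s\cdot g_0s,\qquad \{a,c\}=\nabla_za\cdot\nabla_sc-\nabla_sa\cdot\nabla_zc .$$

A smooth vector field $Y(z)$ defines a symmetric matrix $Q$ through $\{K^\circ,Y\cdot s\}=s\cdot Qs$. We require that, for some $Y$,

$$(m+4)Q-\operatorname{tr}(g_0^{-1}Q)\,g_0\quad\text{is positive definite on }R.\tag{6}$$

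**Theorem 2.** *In case (M), for any $m$, suppose that (6) holds. Then the conclusions of Theorem 1 hold with (4) replaced by a process that jumps from $z$ to $z+\varepsilon\omega_j$ at rate $N\bar r_j(z;\varepsilon,\delta)$. The $\omega_j$ are finitely many rational vectors independent of $N$. The $\bar r_j$ are non-negative, smooth in $z$ and polynomial in $(\varepsilon,\delta)$.*

The choice $Y=z_0-z$ gives $Q=g_0+O(|z-z_0|)$. So (6) holds near every point $z_0$, on a neighbourhood independent of $N$ and $k$, and it holds everywhere if $g_0$ is constant. For the Wright–Fisher matrix $(g_0)_{ij}=z_i\delta_{ij}-z_iz_j$, the choice $Y=g_0\nabla\sqrt{z_1}$ gives $Q=\frac14\sqrt{z_1}\,g_0$. In that case (6) holds on every compact subset of the open simplex.

Both theorems also control trajectories.

**Corollary.** *For every $k$, the reduced process can be chosen and coupled to $X$, started at $x\in U$, so that with probability $1-O(N^{-k})$*

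$$|X_t-b(Z_t)|\le2N^{-1/2}\log N\quad\text{whenever}\quad C\log N\le t<\min(\tau,N^k).$$

To construct the reduced model, we solve (3) as a formal series graded by the following weights.

| Case | $z$ | $p,\ s,\ \delta$ | $\varepsilon$ | weight $n_0$ of $p^2$ |
|---|---|---|---|---|
| (M) | 0 | 1 | 2 | 2 |
| (P) | 1 | 2 | 3 | 4 |

In case (M) the coefficients are smooth functions of $z$ near $R$. A subscript $n$ denotes the part of weight $n$. We seek

$$S=p\cdot\gamma(z)+\sum_{n\ge n_0}S_n,\qquad K=\sum_{n\ge n_0}K_n,$$

vanishing at $p=0$ and $s=0$ respectively. At weight $n$, equation (3) reads

$$\mathcal DS_n+F_n=K_n(z,\Gamma^Tp),\qquad \mathcal D=(J^Tp)\cdot\nabla_p,\tag{7}$$

where $F_n$ is a polynomial in $p$ determined by lower weights (Appendix A.1).

Now $e^{t\mathcal D}F(p)=F(e^{tJ^T}p)$, which converges exponentially to $F(\ell\Gamma^Tp)$. The general solution of (7) is therefore

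$$K_n(z,s)=F_n(z,\ell s),\qquad S_n=\int_0^\infty\big[F_n(z,e^{tJ^T}p)-F_n(z,\ell\Gamma^Tp)\big]dt+c_n(z,\Gamma^Tp),\tag{8}$$

with $c_n$ an arbitrary polynomial of weight $n$ that vanishes at $s=0$.

The part of $S_{n_0}$ quadratic in $p$ is $\frac12p\cdot\Sigma p$, where

$$J\Sigma+\Sigma J^T+B=\Gamma g_0\Gamma^T.\tag{9}$$

By (8), $\Sigma$ is positive definite on the subspace $\Gamma^Tp=0$. It is therefore positive definite on all of $\mathbb R^d$ once the quadratic part of $c_{n_0}$ is large enough.

As in Hamiltonian normal form theory, the freedom at one order can be used at the next.

**Lemma 1.** *Adding $c$ to $c_n$ changes $K_{n+1}$ linearly in $c$. The change is $\{K^\circ,c\}$ plus terms which do not raise the degree in $s$. In case (M) these extra terms vanish at $\varepsilon=\delta=0$.*

Let $m=1$, and suppose the highest term of $K_{n+1}$ is $\kappa s^{q+1}$ with $q\ge2$. It is cancelled by

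$$c=s^q\,g_0^{q/2}\int^z\kappa\,g_0^{-1-q/2}\,dz',\tag{10}$$

at the cost of changing lower powers of $s$. In case (P) we integrate from $0$. Working downwards, we make every $K_{n+1}$ at most quadratic in $s$, which defines $f$ and $g$. Since $\{K^\circ,g_0s^2\}=0$, we may also include a large multiple of $g_0s^2$ in $c_{n_0}$, so that $\Sigma>0$. Each order thus needs only linear algebra and quadratures.

The first terms recover the known theory. In case (M), with $m=1$, (8) gives

$$g=g_0+O(|\delta|+\varepsilon),\qquad f=\ell\cdot(\delta\cdot\partial_\delta A+\varepsilon\,\partial_\varepsilon A)+\tfrac\varepsilon2\,\ell\cdot(A'':\Sigma-g_0\gamma'')+O\big((|\delta|+\varepsilon)^2\big).$$

Differentiating $A\cdot\nabla\pi=0$ and $\pi(\gamma(z))=z$ twice, and using (9), shows that

$$\ell\cdot(A'':\Sigma-g_0\gamma'')=B:\nabla^2\pi .$$

This gives the noise-induced drift of [3, 4].

In the fast and slow coordinates of [1], $g_0$ at the fixed point is the slow block $\tilde B_{22}$ of the noise matrix. Conditioning gives $\tilde B_{22}-\tilde B_{21}\tilde B_{11}^{-1}\tilde B_{12}$, which agrees with it exactly when $\tilde B_{12}=0$.

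## 3. Application: two competing populations

### 3.1. Model and deterministic behaviour

In the ecological model of [1], individuals of type 1 are born at rate $N[(1-\mu)x_1+\mu x_2]$ and die at rate $Nx_1[(\frac12-a)x_1+(\frac12+a)x_2]$. The rates for type 2 follow by symmetry. Here $\mu$ is a mutation probability and $a$, called $p$ in [1], is a preference for prey of the other type.

With $w=x_1+x_2$ and $z=x_1-x_2$, the deterministic equations are

$$\dot w=w-\tfrac12w^2+az^2,\qquad \dot z=z\big[1-2\mu-(\tfrac12-a)w\big].$$

For fixed $\mu\in(0,\frac12)$, the point $(1,1)$ undergoes a pitchfork bifurcation at $a=\mu$, with centre manifold $w=2+\mu z^2+\cdots$. This is case (P), with $\delta=a-\mu$.

If instead $a$ and $\mu$ are both small, we are in case (M), with $\delta=(a,\mu)$. The fixed points form the segment $w=2$, $|z|<2$, and $\pi=2(x_1-x_2)/(x_1+x_2)$.

### 3.2. Stochastic reduction

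On the segment we have $\ell=(x_2,-x_1)$ and $B=\operatorname{diag}(2x_1,2x_2)$, and $B:\nabla^2\pi=0$. The leading coefficients are

$$f=2(a-\mu)z-\tfrac12az^3,\qquad g=4-z^2 .$$

Expanding the conditioned equation of [1] for small $a$ and $\mu$ gives these same expressions. In this limit conditioning is thus correct to leading order along the whole segment. This helps to explain the success reported in [1] when coexistence is unstable.

At the pitchfork take $v=(\frac12,-\frac12)$, so that $\ell=(1,-1)$ and $g_0=4$. At $\varepsilon=0$, the part of (3) linear in $p$ is the deterministic invariance equation for $b(z)=\nabla_pS(z,0)$. Our choices of $c_n$ give $\ell\cdot b(z)=z$. Hence

$$f=2\delta z-\mu(\tfrac12-\mu)z^3+O(z^4+|\delta|z^2+\varepsilon).$$

Suppose $|\delta|\le N^{-2\alpha}$, and put $z_N=N^{-\alpha/2}$. Then $zf(z)\le-cz^4$ for $z_N/2\le|z|\le z_N$. For small fixed $\kappa>0$, the function $V=e^{\kappa Nz^4}$ satisfies

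$$GV=\big(4\kappa Nz^3f+8\kappa^2Ngz^6+6\kappa gz^2\big)V\le0$$

on that set. On the rest of $R$ we have $GV\le CNV(z_N/2)$. If $Z$ starts in $|z|\le3z_N/4$, Dynkin's formula gives

$$\mathbb P(\tau\le t)\le C(1+Nt)\exp(-cN^{1-2\alpha}).$$

We may therefore reflect $Z$ at $\pm z_N$ at no significant cost. Theorem 1, applied with $2k$, yields

$$\big\|\mathbb P(X_t=\cdot)-\mathbb E\Lambda_{Z_t}\big\|\le CN^{-k}\qquad\text{for }X_0\in U,\quad C\log N\le t\le N^k.\tag{11}$$

A scalar SDE with polynomial coefficients thus determines the joint law of both populations to any order, on both sides of the bifurcation.

The reflected process has stationary density

$$\rho_*(z)\propto\frac1{g(z)}\exp\Big(2N\int_0^z\frac fg\,dz'\Big).$$

Consider the critical window $|\delta|\le N^{-1/2}$. Here $zf<0$ for $|z|\ge CN^{-1/4}$, while $N\int_0^z f/g$ is bounded for smaller $|z|$. So $\rho_*$ is within a bounded factor of a density that decreases away from $0$.

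The Cauchy–Schwarz inequality then gives $\int(\phi-\phi(0))^2\rho_*\le C\int\phi'^2\rho_*$ for every smooth $\phi$. The spectral gap of $Z$ is therefore at least $c/N$. Since $\rho_x/\rho_*\le e^{CN}$, we may replace $\mathbb E\Lambda_{Z_t}$ in (11) by $\rho_*\Lambda$ for $N^3\le t\le N^k$. This is an all-orders version of the stationary formula in [1].

## 4. Conclusion

Fast variables can be removed from an IBM to any order in $1/N$ while keeping a Markovian reduced model. For one slow variable that model is a white-noise SDE, the form sought in [1]. There is no conflict with Pawula's theorem, because $Z$ labels a distribution of states and is not a function of $X$.

The results are asymptotic, and we have not estimated how the constants grow with $k$. They do not resolve exponentially rare events. They require $\delta$ to vanish as some power of $N$, and they exclude extinction boundaries, where the noise degenerates. Time-dependent rates, as in the forced epidemic of [1], are not covered. Manifolds which violate (6) are covered only locally.

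## Appendix A

This appendix contains the algebraic part of the proofs. All series here are formal.

### A.1. The recursion and Lemma 1

Expand $r_j$ about $\gamma(z)$ in case (M), or about $x^*$ in case (P). The displacement of $\nabla_pS$ from that point has weight at least one, as does the operator $\varepsilon\nabla_p$. So $S_n$ first enters $\mathcal H[S]$ at weight $n$, through $\mathcal DS_n$. The terms below weight $n_0$ vanish because $A=0$ at the base point and $J\Gamma=0$.

In $\mathcal K[S]$, replacing a factor $\Gamma^Tp$ by $\nabla_zS_n$ raises the weight by $n+1-n_0$. Replacing it by $\varepsilon\nabla_z$ raises the weight in case (M). In case (P) this replacement preserves the weight, but $\nabla_z$ annihilates $\Gamma^Tp$. Hence $S_n$ enters $\mathcal K[S]$ only above weight $n$, and (7) follows.

Now add $\tilde c=c(z,\Gamma^Tp)$ to $S_n$. By (8), we need the change in $F_{n+1}$ at $p=\ell s$.

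*Case (M).* Terms nonlinear in $\tilde c$ have weight at least $2n-1$. The only relevant one is $\frac12p\cdot A''(\nabla_p\tilde c,\nabla_p\tilde c)$, for $n=2$. It vanishes at $p=\ell s$, because $\nabla_p\tilde c=\Gamma\nabla_sc$ and $A''(\Gamma y,\Gamma y)=-J\gamma''(y,y)$.

The linear terms come from an operator which raises the weight by one. Its parts containing $\delta$ or $\varepsilon$ cannot also raise the degree in $p$. Its remaining part is the leading part of

$$\nabla_xH\cdot\nabla_p\tilde c-\nabla_sK\cdot\nabla_z\tilde c,\qquad H(x,p)=\sum_jr_j(x;0,0)(e^{\nu_j\cdot p}-1).$$

Differentiate $H(\nabla_pS,p)=K(z,\nabla_zS)$ with respect to $z_i$, set $p=\ell s$, and keep the terms of degree two. Since $J^Tp=0$, this gives

$$\nabla_xH\cdot\partial_i\gamma=\partial_iK^\circ+\sum_j(g_0s)_j\,p\cdot\partial_i\partial_j\gamma .$$

Also $\partial_j\tilde c=\partial_jc+\sum_i(\partial_{s_i}c)\,p\cdot\partial_i\partial_j\gamma$. The terms containing $\partial_i\partial_j\gamma$ cancel, leaving $\{K^\circ,c\}$.

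*Case (P).* Nonlinear terms have weight at least $2n-2>n+1$. The linear terms of weight $n+1$ are

$$\ell\cdot A''(v,v)\,s\big(z\,\partial_sc+\tfrac12\varepsilon\,\partial_s^2c\big)-(\partial_sK_4)\,\partial_zc-\tfrac12\varepsilon g_0\,\partial_z^2c .$$

The only part which raises the degree in $s$ is $-g_0s\,\partial_zc=\{K^\circ,c\}$. ∎

### A.2. The rates in Theorem 2

Choose $c_2$ so that $\Sigma>0$, and put $c_{2n}=0$ for $n\ge2$. On polynomials in $\omega\in\mathbb R^m$ without constant term, define a linear functional by

$$\mathfrak m_z(\omega^\beta)=\partial_s^\beta K(z,0)\big|_{\varepsilon=\delta=0}.$$

Let $\mathcal P_{2n}$ be the set of non-zero, non-negative polynomials of degree at most $2n$ that vanish at $0$. We arrange inductively that $\mathfrak m_z>0$ on $\mathcal P_{2n}$ for all $z\in R$. For $n=1$ this is the statement that $g_0>0$.

For $n\ge2$ take $c_{2n-1}=a_n(Y\cdot s)(s\cdot g_0s)^{n-1}$, with $a_n$ constant. By Lemma 1 this adds $a_n(s\cdot Qs)(s\cdot g_0s)^{n-1}$ to $K_{2n}$ at $\varepsilon=\delta=0$. In linear coordinates for which $g_0=I$ at the point considered,

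$$(s\cdot Qs)|s|^{2n-2}=C_{m,n}\int_{|\omega|=1}(\omega\cdot s)^{2n}\big[(m+2n)\,\omega\cdot Q\omega-\operatorname{tr}Q\big]\,d\omega,$$

with $C_{m,n}>0$. To see this, let $\omega$ be a centred Gaussian with covariance $I+uQ$, differentiate $\mathbb E(\omega\cdot s)^{2n}$ at $u=0$, and integrate out the radius.

The bracket is positive by (6). So we have added $a_n\mathfrak n_z$ to $\mathfrak m_z$, where $\mathfrak n_z\ge0$ on $\mathcal P_{2n}$ and vanishes there only on $\mathcal P_{2n-2}$. On that subset $\mathfrak m_z$ is already positive. By compactness of $R$ and of the normalised elements of $\mathcal P_{2n}$, a large $a_n$ completes the induction.

Fix an even $M$. Strict positivity puts $\mathfrak m_z$ in the interior of the cone dual to $\mathcal P_M$. This cone is the closure of the convex cone generated by evaluations at rational points, and a convex set in finite dimensions has the same interior as its closure. Hence $\mathfrak m_z$ is a strictly positive combination of finitely many such evaluations, which may be chosen to span the dual space.

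Truncate $K$ at weight $M$. The linear equations

$$\sum_j\bar r_j\,\omega_j^\beta=\partial_s^\beta K(z,0;\varepsilon,\delta),\qquad1\le|\beta|\le M,$$

now have positive solutions locally in $z$ for small $(\varepsilon,\delta)$, smooth in $z$ and polynomial in $(\varepsilon,\delta)$. A finite partition of unity gives non-negative solutions on $R$. The symbol $\sum_j\bar r_j(e^{\omega_j\cdot s}-1)$ of the jump process then agrees with $K$ up to weight $M$.

### A.3. Initial conditions

Let $\Phi_t(p)$ be the formal solution of

$$\partial_t\Phi=\mathcal H[\Phi],\qquad \Phi_0=p\cdot x.\tag{12}$$

In case (P) we treat $x-x^*$ as further components of $\delta$. Put $z_0=\pi(x)$.

Let $\psi$ be any symbol of weight at least $n_0$ that vanishes at $s=0$. Define $\mathcal T_{u\psi}S$ as the solution, starting from $S$, of

$$\partial_uS=e^{-S/\varepsilon}\,\psi(z,\varepsilon\nabla_z)\,e^{S/\varepsilon}.$$

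By the count in A.1, the right side at each weight involves only lower weights of $S$. The solution is therefore unique, with coefficients polynomial in $u$.

**Lemma 2.** *There are a constant $t_0>0$ and, for each $x\in U$, a symbol $\psi(s)$ independent of $z$, such that*

$$\Psi_t=\mathcal T_\psi\,\mathcal T_{(t-t_0)K}S\,\big|_{z=z_0}$$

*solves $\partial_t\Psi=\mathcal H[\Psi]$, and each coefficient of $\Phi_t-\Psi_t$ decays exponentially. Each coefficient of $\psi$ is bounded, and $\nabla_s^2\psi_{n_0}\ge I$. All bounds are uniform in $x$.*

*Proof.* Let $\hat H=\sum_j(e^{\nu_j\cdot p}-1)r_j(\varepsilon\nabla_p)$. It acts on $p$ alone, so it commutes with every symbol acting on $z$.

If a linear operator $\mathcal O$ commutes with $\psi(z,\varepsilon\nabla_z)$ and with $\partial_u$, then $E=e^{-S/\varepsilon}\mathcal Oe^{S/\varepsilon}$ obeys the linearisation of the flow $\mathcal T_{u\psi}$. This linearisation raises weights, so the condition $E=0$ is preserved. Apply this first to the flow of $K$, with $\mathcal O=K(z,\varepsilon\nabla_z)-\hat H$. Then apply it to the flow of $\psi$, with $\mathcal O=\varepsilon\partial_t-\hat H$. It follows that $\partial_t\Psi=\mathcal H[\Psi]$ for every choice of $\psi$.

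We choose $\psi$ by induction on the weight. Below weight $n_0$, the difference $\Phi_t-\Psi_t$ is $p\cdot(x_t-\gamma(z_0))$. Here $x_t$ is the deterministic trajectory in case (M), and $x_t=x^*$ in case (P). This difference decays exponentially.

Suppose the same is true below weight $n$. The coefficients of $\Psi_t$ are polynomials in $t$, so $\Delta=(\Phi_t-\Psi_t)_n$ satisfies

$$\partial_t\Delta=\big(A'(x_t)^Tp\big)\cdot\nabla_p\Delta+O(e^{-ct}).$$

The operator on the right converges exponentially to $\mathcal D$, and $e^{t\mathcal D}$ is bounded. Gronwall's inequality shows that $\Delta$ is bounded. Variation of constants then shows that it converges exponentially to a polynomial in $\Gamma^Tp$ without constant term.

The term $\psi_n$ contributes exactly $\psi_n(\Gamma^Tp)$ to weight $n$ of $\Psi_t$, and nothing to lower weights. We choose it to cancel this limit.

Finally, at weight $n_0$ this choice gives $\nabla_s^2\psi_{n_0}=V(x)+t_0g_0(z_0)$, where $V$ is bounded and independent of $t_0$. Take $t_0$ large. ∎

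## Appendix B

This appendix turns the formal identities into error bounds.

Truncate every series at a large even weight $M$, and substitute the actual values of the small parameters. For $z\in R$ and $|p|\le2N^{-2/5}$, any monomial of weight above $M$ is $O(N^{-\alpha M/2})$. By Taylor's theorem the identities of Appendix A hold with errors of that size. For $t=O(\log N)$ these errors are multiplied by at most a power of $\log N$.

We write $\approx$ for an error $O(N^{C_0-\alpha M/2})$, where $C_0$ depends only on $d$. A quantity is *negligible* if it is $O(N^{-n})$ for every $n$. At the end we choose $M$ so that $\alpha M/2-C_0\ge k$.

### B.1. The distributions

Let $\chi$ be a smooth even function, equal to $1$ on the unit ball and $0$ outside the ball of radius $2$. For a real polynomial $\Phi$ with $\Phi(0)=0$, define

$$\lambda[\Phi](y)=(2\pi)^{-d}\int e^{N(\Phi(i\theta)-i\theta\cdot y)}\,\chi(N^{2/5}\theta)\,d\theta .$$

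This function is real. Its Fourier series on the lattice is $e^{N\Phi(i\theta)}\chi(N^{2/5}\theta)$, so its lattice sum is $1$.

Every $\Phi$ that we use has bounded degree, coefficients bounded by a power of $\log N$, and $\nabla^2\Phi(0)\ge0$. For $S(z,\cdot)$, and for $\Psi_t$ with $t\ge t_0$, this Hessian is at least $cI$, by the choice of $\Sigma$ and Lemma 2. For $\Phi_t$ it is at least $c\min(t,1)I$. Indeed, its leading part solves $\dot\Sigma=A'\Sigma+\Sigma A'^T+B$ from zero, and the corrections vanish at $t=0$ and have time derivative $O(N^{-\alpha/2})$.

On the support of the cutoff $N|\theta|^3=O(N^{-1/5})$, so

$$|e^{N\Phi(i\theta)}|\le2\exp\big(-\tfrac12N\,\theta\cdot\nabla^2\Phi(0)\,\theta\big).\tag{13}$$

Put $b=\nabla\Phi(0)$. Each $\theta$-derivative of $e^{N(\Phi(i\theta)-i\theta\cdot b)}\chi(N^{2/5}\theta)$ costs at most $O(N^{5/8})$. Integration by parts gives

$$|\lambda[\Phi](y)|\le C_n\big(N^{3/8}|y-b|\big)^{-n}\quad\text{for all }n.$$

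Thus $\lambda[\Phi]$, and similarly its derivatives, are negligible beyond distance $N^{-1/3}$ from $b$.

All our centres $b$ lie within $o(1)$ of a fixed compact subset of $\Omega$. Fix $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near this set, and write $\langle\Phi\rangle=\zeta\lambda[\Phi]$ on the lattice. Pointwise bounds now give $\ell^1$ bounds at the cost of a factor $O(N^d)$.

For $\Phi=S(z,\cdot)$, rescale $\theta$ by $N^{-1/2}$ and expand the exponential of the terms of degree three and higher. With $\eta=\sqrt N(y-b)$ we obtain, for every $n$,

$$\lambda[\Phi](y)=N^{-d/2}\varphi(\eta)\big(1+q_n(\eta)\big)+O(N^{-n/2}).$$

Here $\varphi$ is a non-degenerate Gaussian density, and $q_n$ is a polynomial with coefficients $O(N^{-1/2})$. The main term is positive for $|\eta|\le\log N$ and negligible elsewhere.

Define $\Lambda_z$ as the normalised positive part of $\lambda[S(z,\cdot)]$ on $|\eta|\le\log N$. Then $\|\Lambda_z-\langle S(z,\cdot)\rangle\|$ is negligible. Define $\rho_x$ in the same way from the density $N^m\lambda[z_0\cdot s+\psi]$ on $\mathbb R^m$.

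### B.2. Invariance

The Fourier transform of (1) shows that, up to a negligible error,

$$\langle\Phi\rangle L=\zeta\,(2\pi)^{-d}\int\big(N\mathcal H[\Phi]\,e^{N\Phi}\chi+E\big)e^{-iN\theta\cdot y}\,d\theta.\tag{14}$$

The term $E$ collects derivatives of the cutoff. It is supported on $N^{-2/5}\le|\theta|\le2N^{-2/5}$, and is bounded by a power of $N$ times $|e^{N\Phi}|$. By (13) it is negligible when $\nabla^2\Phi(0)\ge cI$.

For the diffusion, $e^{-NS}\varepsilon Ge^{NS}=\mathcal K[S]$. For the jump process this expression equals

$$\sum_j\bar r_j\Big[\exp\Big(\int_0^1\omega_j\cdot\nabla_zS(z+u\varepsilon\omega_j,p)\,du\Big)-1\Big],$$

a smooth function whose Taylor series agrees with $\mathcal K[S]$ up to weight $M$. In both cases (3) and (14) give $G\langle S\rangle\approx\langle S\rangle L$ on $R$.

Apply Dynkin's formula to $u\mapsto\langle S(Z_u,\cdot)\rangle P_{t-u}$, stopped at $t\wedge\tau$. Since $P_t$ contracts $\ell^1$,

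$$\big\|\rho\Lambda P_t-\mathbb E\big[\langle S(Z_{t\wedge\tau},\cdot)\rangle P_{t-t\wedge\tau}\big]\big\|\le C(1+t)N^{C_0-\alpha M/2}.$$

The event $\tau\le t$ contributes at most $\mathbb P(\tau\le t)$ in norm, up to a negligible error. This proves (5) for the initial laws $\rho\Lambda$.

### B.3. Decay of rapid oscillations

**Lemma 3.** *The norm $\|(\zeta e^{-iN\theta\cdot y})P_t\|$ is negligible, uniformly for $t\ge1$ and for $\theta\in[-\pi,\pi]^d$ with $|\theta|\ge N^{-2/5}$.*

*Proof.* We use Duhamel's formula, valid for differentiable $u_t$ supported in a fixed finite set:

$$u_0P_t-u_t=\int_0^t(u_rL-\partial_ru_r)P_{t-r}\,dr.\tag{15}$$

Split $\zeta$ into $O(N^{d/2})$ pieces $\phi(\sqrt N(y-y_0))$, with $\phi$ in a bounded subset of $C_c^\infty$. Let $\dot y_t=A(y_t;\varepsilon,\delta)$, and put

$$u_t[\phi]=e^{-iN\theta\cdot y}\phi\big(\sqrt N(y-y_t)\big),\qquad\xi=\sqrt N|\theta|\ge N^{1/10}.$$

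Write $\phi_j(\eta)=r_j(y_t+\eta/\sqrt N)\phi(\eta)$. Then $e^{iN\theta\cdot y}(u_tL-\partial_tu_t)$ equals

$$N\sum_j(e^{i\theta\cdot\nu_j}-1)\,\phi_j\Big(\eta-\frac{\nu_j}{\sqrt N}\Big)+N\sum_j\Big[\phi_j\Big(\eta-\frac{\nu_j}{\sqrt N}\Big)-\phi_j(\eta)\Big]+\sqrt N\,\dot y_t\cdot\nabla\phi .$$

The last two terms cancel up to $O(1)$. The whole expression is therefore $a_t\phi+\xi\mathcal R_t\phi$, where

$$a_t=N\sum_jr_j(y_t)(e^{i\theta\cdot\nu_j}-1),$$

and the linear maps $\mathcal R_t$ send bounded subsets of $C_c^\infty$ to bounded subsets, uniformly in $N$, $\theta$ and small $t$. Because the uniformly positive reactions generate $\mathbb Z^d$, we have $\operatorname{Re}a_t\le-c\xi^2$.

Put $\phi^0_t=\phi$ and $\phi_t^{i+1}=\xi\int_0^t\mathcal R_r\phi_r^i\,dr$, so that $\phi^i_t=O((\xi t)^i)$. Apply (15) to

$$\exp\Big(\int_0^ta_r\,dr\Big)\,u_t\big[\phi_t^0+\dots+\phi_t^n\big]$$

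up to time $t=\xi^{-3/2}$. This bounds $\|u_0[\phi]P_t\|$ by $C_nN^{d/2}(e^{-c\sqrt\xi}+\xi^{-(n+1)/2})$. Sum over the pieces and use contraction for later times. As $n$ is arbitrary, the lemma follows. ∎

### B.4. Starting from a single state

Let $T=C\log N$, and let $\mathbf 1_x$ be the point mass at $x$. We claim that

$$\mathbf 1_xP_T\approx\langle\Phi_T\rangle\approx\langle\Psi_T\rangle\approx\langle\Psi_{t_0}\rangle P_{T-t_0}\approx\rho_x\Lambda P_{T-t_0}.\tag{16}$$

For the first step, $\mathbf 1_x-\langle\Phi_0\rangle$ is an integral of the oscillating functions in Lemma 3, so $P_T$ makes it negligible. Now apply (15) to $\langle\Phi_t\rangle$, using (12) and (14). The term $E$ is negligible for $t\ge1$ by (13). For $t\le1$ it becomes negligible after $P_{T-t}$ is applied, again by Lemma 3.

The second step follows from Lemma 2 when $C$ is large. The third is (15) applied to $\langle\Psi_t\rangle$, for which $E$ is negligible throughout.

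For the last step it suffices to prove

$$\int\rho_x(z)\,e^{NS(z,i\theta)}dz\approx e^{N\Psi_{t_0}(i\theta)}\tag{17}$$

for $|\theta|\le N^{-1/2}\log N$. On the rest of the support of the cutoff, both sides are negligible by (13).

For $0\le u\le1$ put

$$h_u=N^m\lambda[z_0\cdot s+u\psi],\qquad F_u(z)=\chi\big(2N^{\alpha/2}(z-z_0)\big)\,e^{N(\mathcal T_{u\psi}S)(z,i\theta)}.$$

The Hessian in $p$ of $\mathcal T_{u\psi}S$ is at least $cI$, so $F_u$ is bounded. By definition, $\partial_uh_u=N\psi(-\varepsilon\nabla_z)h_u$ exactly.

Where the cutoff in $F_u$ equals $1$, we have $\partial_uF_u\approx N\psi(\varepsilon\nabla_z)F_u$. Elsewhere $h_u$ is negligible. Integration by parts gives $\frac d{du}\int h_uF_{1-u}\approx0$, and so

$$\int h_1F_0\approx\int h_0F_1 .$$

The left side differs negligibly from the left side of (17).

The kernel $h_0$ is a fixed Schwartz function, centred at $z_0$ and rescaled to width $N^{-3/5}$. It has integral $1$, and all its higher moments about $z_0$ vanish. Since $\mathcal T_\psi S$ vanishes at $p=0$, the $n$th derivatives of $F_1$ are $O((\sqrt N\log N)^n)$. Taylor's theorem gives

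$$\int h_0F_1=F_1(z_0)+O\big((N^{-1/10}\log N)^n\big)$$

for every $n$. This proves (17), and hence (16).

Apply $P_{t-T}$ to (16), and use B.2 with $Z$ started at time $t_0$. This completes the proofs of Theorems 1 and 2. ∎

### B.5. Proof of the Corollary

We adapt the coupling of Diaconis and Fill [18]. Apply the relevant theorem with exponent $3k+3$, and observe the processes at the $n=O(N^{k+1})$ times $t_i=T+i/N\le N^k$.

Let $\Pi(z,dz')$ be the one-step kernel of $Z$ killed at $\tau$. Put

$$u_z=\Lambda_zP_{1/N},\qquad u'_z=\int\Pi(z,dz')\Lambda_{z'}.$$

Their masses differ by the killing probability, so (5) gives $\|(u_z'-u_z)_+\|\le\eta$ with $\eta=CN^{-3k-2}$.

Run $X$ and attach labels to it. Given the previous label $z$ and the new state $y$, draw the new label from

$$\frac{\Pi(z,dz')\,\Lambda_{z'}(y)}{\max(u_z(y),u'_z(y))},$$

and kill it with the remaining probability, reading $0/0$ as $0$. Draw the first label in the same way, using $\mathbf 1_xP_T$ for $u_z$ and the law of the killed $Z_T$ for $\Pi(z,\cdot)$.

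Consider the joint law of the surviving labels $z_0,\dots,z_i$ and of $X_{t_i}$. Compare it with the law in which the labels follow $Z$ and $X_{t_i}$ has conditional law $\Lambda_{z_i}$. Each step is an $\ell^1$ contraction and introduces an error of at most $\eta$, so the two laws differ by at most $(i+1)\eta$.

Summing over $i$, we can couple the labels to $Z$ so that, with probability $1-O(n^2\eta)=1-O(N^{-k})$, the state $X_{t_i}$ lies in the support of $\Lambda_{Z_{t_i}}$ for all $t_i<\tau$.

In a time $1/N$, both $X$ (while in $\Omega$) and the stopped $Z$ have displacements with exponential tails on the scale $\varepsilon$. Except with negligible probability, neither moves by more than $N^{-1/2}$ between observations. Since $b$ is Lipschitz, the Corollary follows. ∎

## Appendix C

Here we show why Theorem 2 uses jumps. Take $d=m=2$, work near $(1,1)$, and put $\phi=(x_2-1)^3$. Let the first population change by $+2,-2,+1,-1$ with $r_j$ equal to $1+\phi$, $1-\phi$, $4-2\phi$, $4+2\phi$ respectively. Let the second change by $\pm1$, each with $r_j=8$.

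Then $A=0$, $\gamma(z)=z$, and $H=8|p|^2+2\phi p_1^3+O(|p|^4)$. If the quadratic part of $S_2$ is $c=c_{11}p_1^2+c_{12}p_1p_2+c_{22}p_2^2$, the cubic part of $K_3$ is

$$2\phi s_1^3-16\,s\cdot\nabla_zc(z,s).$$

It vanishes only if

$$\partial_1c_{11}=\phi/8,\qquad\partial_2c_{11}+\partial_1c_{12}=0,\qquad\partial_2c_{12}+\partial_1c_{22}=0,\qquad\partial_2c_{22}=0 .$$

Apply $\partial_2^3$, $-\partial_1\partial_2^2$, $\partial_1^2\partial_2$ and $-\partial_1^3$ to these four equations and add them. This is the classical Saint-Venant compatibility condition, and here it gives the contradiction $0=3/4$. So no formal solution of (3) of the form used in Section 2.3 has the symbol of a diffusion, on any open set. Theorem 2 still applies, since $g_0$ is constant.
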